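\documentclass[aps,prd,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Kinematics of discretely self-similar spacetimes without spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spherical self-similar spacetimes are assembled from fans and splashes. We prove that this structure does not depend on spherical symmetry. In any dimension, a normally hyperbolic self-similarity horizon is a fan or a splash, and ends on a null hypersurface of ideal points. If all horizons are of this kind and bound regions where the self-similarity is timelike, these hypersurfaces and two points for each region make up the whole kinematical boundary. The hypothesis holds in all spherical spacetimes with nondegenerate horizons, and survives arbitrary small self-similar perturbations. The null energy condition, however, no longer excludes singular fans.
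\end{abstract}

\maketitle

\section{Introduction}

A spacetime with discrete self-similarity (DSS) repeats itself on a geometric sequence of scales. Continuous self-similarity (CSS) is a special case. Interest in these symmetries comes largely from gravitational collapse, where they describe the formation of naked singularities. Choptuik \cite{Choptuik} discovered DSS at the black hole threshold of the spherical scalar field, and Abrahams and Evans \cite{AE} reported it in axisymmetric vacuum collapse. Spherical DSS solutions have since been studied rigorously \cite{RT,CK}. A recent review is \cite{review}.

The global structure of spherical CSS spacetimes was analysed by Ori and Piran \cite{OP} and Nolan \cite{Nolan}. Gundlach and Mart\'\i n-Garc\'\i a \cite{GM} extended this to DSS, without using the field equations. They argued that an invariant null hypersurface, or self-similarity horizon (SSH), is generically shaped like a T. Its crossbar lies at zero scale (a splash) or at infinite scale (a fan), according to the sign of a number $q$, and the conformal diagram is a chain of such blocks. This picture has been applied to perfect fluids \cite{CG} and to the Choptuik solution \cite{MG}. Its derivation replaces the metric near each SSH by a model, and its authors point out that it is not rigorous.

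The derivation also rests on spherical symmetry, which makes radial light rays a one-dimensional dynamical system. Self-similar singularities in vacuum cannot be spherical. In those constructed by Rodnianski and Shlapentokh-Rothman \cite{RSR,SR}, the self-similarity moves the generators of the SSH among themselves. A surface gravity can still be defined for an SSH \cite{review}, but we know of no counterpart of the fan and splash decomposition.

Here we prove such a decomposition, in any dimension and with no symmetry besides DSS. The sign of $q$ is replaced by two inequalities, which together are equivalent to normal hyperbolicity of the SSH (Theorem~\ref{t1}). We determine the crossbar for the exact metric (Theorem~\ref{t2}). Our main result lists all ideal points at zero or infinite scale that are reached at bounded values of the similarity coordinates, provided that the horizons are nondegenerate (Theorem~\ref{t3}). Nondegeneracy is stable (Theorem~\ref{t4}), and in spherical symmetry it reduces to $q\ne0$. The generic case of \cite{GM} therefore follows, together with all its small nonspherical deformations. One conclusion of \cite{GM} does not survive: a fan can be singular although the null energy condition holds.

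Some of our tools are known. Kourliouros {\it et al.}\ \cite{Kour} showed that a normally hyperbolic Legendrian submanifold cannot be a saddle and persists under perturbation; see also \cite{EP}. We give short proofs in our setting. The dynamics and stability of other horizons were studied by Chru\'sciel and Isenberg \cite{CI} and Hintz \cite{Hintz}. The minimal set argument in Sec.~\ref{s:lines} is due to Minguzzi \cite{Ming}. Our treatment of the crossbar is related to work on the causal boundary of plane waves \cite{MR,FS}.

\section{Geometric self-similarity}

\subsection{Definition and kinematical boundary}

All spacetimes $(M,g)$ are smooth, connected, time-oriented and strongly causal, of dimension $n+2\ge3$. We use standard causality theory \cite{HE}, and write $z\ll z'$ for $z\in I^-(z')$. The spacetime is DSS if there are a diffeomorphism $\Phi$ preserving the time orientation, a smooth function $\tau$ and a constant $\Delta>0$ with
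\begin{equation}
\Phi^*g=e^{-2\Delta}g,\qquad \tau\circ\Phi=\tau+\Delta .
\end{equation}
``Invariant'' means invariant under $\Phi$ unless a flow is named. Any invariant function may be added to $\tau$. The metric $\bar g=e^{2\tau}g$ descends to the quotient $N=M/\Phi$. We also allow $\bar g$ to be rescaled by a positive invariant function. An invariant set and its image in $N$ are denoted by the same letter.

A curve is {\it confined} if its image in $N$ lies in a compact set. Following \cite{GKP}, the ideal endpoint of a future-inextendible timelike curve $\sigma$ is its past $I^-(\sigma)$. The ideal endpoints of confined curves form the {\it future kinematical boundary}, and the past one is defined dually. In spherical symmetry these are the curves that reach $\tau=\pm\infty$ and keep away from the dynamical boundaries of \cite{GM}.

\subsection{Timelike regions}

The self-similarity is timelike on the open invariant set
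\begin{equation}
\T=\{z\in M:\ z\ll\Phi^mz\ \text{for some integer } m\ne0\}.
\end{equation}
In $N$ this is the union of all closed timelike curves. We call the connected components of $\T\subset M$ {\it timelike regions}.

Let $\C$ be one of them, with $z\in\C$ and $z\ll\Phi^mz$. The sign of $m$ is unique, as otherwise $M$ would contain a closed timelike curve. Joining $z$ to $\Phi^mz$ and applying powers of $\Phi^m$ gives a confined timelike curve in $\C$, whose past is $\bigcup_jI^-(\Phi^{jm}z)$. Passing to a common multiple shows that this set does not depend on $m$. For $z'$ near $z$ we have $z'\ll\Phi^mz'$, $z\ll\Phi^mz'$ and $z'\ll\Phi^mz$. Hence the set and the sign of $m$ are the same throughout $\C$, and the set equals $I^-(\C)$. We call this ideal point the {\it future apex} of $\C$, and $I^+(\C)$ its {\it past apex}. We need four further facts.

(a) {\it A timelike curve with both ends in $\C$ lies in $\C$.} If $z\ll z''\ll z'$ with $z,z'\in\C$, then $z''\ll\Phi^{jm}z\ll\Phi^{jm}z''$ for large $j$, so the curve lies in $\T$. It follows that different regions have different apexes.

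(b) {\it A future-inextendible timelike curve whose image in $N$ accumulates at a point of $\T$ ends at an apex.} After passing to a subsequence and choosing a suitable lift $z$ of that point, there are successive points $z_j$ on the curve with
\begin{equation}
\Phi^{m(l_j-1)}z\ll z_j\ll\Phi^{m(l_j+1)}z .
\end{equation}
Strong causality gives $|l_j|\to\infty$, and $z_1\ll z_j$ gives $l_j>l_1-2$. So $l_j\to+\infty$, and the past of the curve is $\bigcup_jI^-(\Phi^{jm}z)$.

(c) {\it Let $W\subset\C$ be invariant and compact in $N$, and let $m>0$. There is a $T_W$ such that $w\ll w'$ whenever $w,w'\in W$ and $\tau(w')\ge\tau(w)+T_W$.} The compact set $W\cap\{0\le\tau\le m\Delta\}$ lies in $I^+(\Phi^{-jm}z)\cap I^-(\Phi^{jm}z)$ for some $j$. Now apply powers of $\Phi^m$.

(d) {\it Let $x$ be an invariant function with spacelike gradient on a slab $x_1\le x\le x_2$ that is compact in $N$. If the face $x=x_1$ lies in $\C$, so does the slab.} A partition of unity gives a future-directed and a past-directed invariant timelike vector field along which $x$ decreases. Their integral curves join any point of the slab to that face, and (a) applies.

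\subsection{Horizon lines}
\label{s:lines}

A {\it horizon line} is an inextendible confined null geodesic that avoids $\T$ and is recurrent. Recurrent means that its image in $N$ returns arbitrarily close to each of its points at arbitrarily late times. We show in Sec.~\ref{s:spherical} that in spherical symmetry the horizon lines are invariant radial null geodesics.

Let $Z\subset N\setminus\T$ be compact and contain an inextendible causal curve. By the limit curve theorem and Zorn's lemma, $Z$ has a minimal compact subset $Z_0$ containing such a curve $\sigma$ \cite{Ming}. The future limit set of $\sigma$ also contains one, and so it equals $Z_0$. Thus $\sigma$ is recurrent. If it were not a null geodesic, we would have $\sigma(s)\ll\sigma(t)$ for some $s<t$. Recurrence would give $s'>t$ with $\sigma(s')\ll\sigma(t)$ in $N$, and hence $\sigma(t)\in\T$. We conclude:

(e) {\it A compact subset of $N\setminus\T$ that contains an inextendible causal curve contains a horizon line.}

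\section{Self-similarity horizons}

\subsection{Generators and adapted coordinates}

An SSH is a connected, invariant, embedded $C^2$ null hypersurface $H$ that is compact in $N$ and separates $M$, and on which $\tau$ can be chosen as a parameter along the generators. (Separation is automatic if $M$ is simply connected.) Then $H=\R\times S$, where $S$ is the compact $n$-dimensional space of generators.

Let $L$ be tangent to the generators, with $L\tau=1$. Let $\gamma_\tau$ be the metric that $\bar g$ induces on $S$ at time $\tau$, and $D$ the exterior derivative on $S$. For $y\in S$ we define $q$, $Q$ and $G_\tau$ by
\begin{gather}
\bar\nabla_LL=-2qL,\qquad Q(\tau,y)=\int_0^\tau q(s,y)\,ds,\\
G_\tau=e^{2Q}\gamma_\tau .
\end{gather}
Appendix~\ref{a:coords} gives coordinates in which $H$ is $x=0$, $y$ is constant on its generators, and
\begin{gather}
\bar g=2d\tau(dx+a\,d\tau)+\gamma(dy+b\,d\tau,\,dy+b\,d\tau),
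\label{metric}\\
a=2qx+O(x^2),\quad b=O(x),\quad\gamma=\gamma_\tau+O(x).
\label{expand}
\end{gather}
The error terms are uniform when measured with $\gamma_\tau$, and may be differentiated with respect to $x$. The self-similarity is $\Phi(\tau,x,y)=(\tau+\Delta,x,f(y))$ for some diffeomorphism $f$ of $S$.

We call $H$ a {\it splash} if there are $c,\alpha>0$ such that, everywhere on $S$ and for all $\tau\ge s$,
\begin{equation}
\label{splash}
e^{2Q(\tau)}\ge c\,e^{2\alpha(\tau-s)}e^{2Q(s)},\quad
G_\tau\ge c\,e^{2\alpha(\tau-s)}G_s .
\end{equation}
It is sufficient that $q>0$ and $2q\gamma_\tau+\partial_\tau\gamma_\tau>0$. We call $H$ a {\it fan} if it becomes a splash of $\bar g$ under $(\tau,x,\Phi)\to(-\tau,-x,\Phi^{-1})$, which reverses the sign of $q$. Any statement about the causal structure of splashes therefore carries over to fans.

These definitions do not depend on the choice of $\tau$ and $\bar g$. Indeed $e^{-2Q}=d\bar v/d\tau$, where $\bar v$ is an affine parameter of $\bar g$. Another choice therefore changes $e^{2Q}$ and $G_\tau$ by bounded factors, and $\tau$ by a bounded amount.

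In the following, $C$ stands for various positive constants. In a splash, for $0\le s\le\tau$,
\begin{equation}
|Dq(s)|_{G_\tau}\le Ce^{-\alpha(\tau-s)}e^{-Q(s)}|Dq(s)|_{\gamma_s}\le Ce^{-\alpha\tau},
\end{equation}
and integration over $s$ gives
\begin{equation}
\label{DQ}
|DQ|_{G_\tau}\le C\tau e^{-\alpha\tau}.
\end{equation}

\subsection{SSHs as attractors}

The directions of the generators form a compact connected submanifold $\Lambda$ of the bundle of null directions over $N$. Near $\Lambda$ we parameterize the null geodesic flow by $\tau$. Another choice of $\tau$ gives a conjugate flow.

The SSH is {\it normally hyperbolic} \cite{Fenichel,HPS} if the normal bundle of $\Lambda$ has a continuous splitting $\nu^s\oplus\nu^u$, preserved by the flow, with the following property. Over some fixed time, from any starting point, vectors in $\nu^s$ are stretched less than all vectors tangent to $\Lambda$, and vectors in $\nu^u$ are stretched more.

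A vector tangent to $\Lambda$ consists of a multiple of $L$ and a vector on $S$, both constant along the flow. A normal vector consists of a displacement $\xi$ in $x$ and a momentum $\varpi\in T^*S$. By Appendix~\ref{a:coords}, these evolve as
\begin{equation}
\label{linear}
\xi=e^{-2Q}\xi_0,\qquad\varpi=e^{-2Q}(\varpi_0-2\xi_0DQ).
\end{equation}

Consider first a splash. Tangent vectors are stretched by at least $C^{-1}e^{-Q+\alpha\tau}$, by (\ref{splash}). Normal vectors are stretched by at most $C(1+\tau)e^{-Q-\alpha\tau}$, by (\ref{splash}), (\ref{DQ}) and (\ref{linear}). Starting at another time changes only the constants. So a splash is normally hyperbolic with $\nu^u=0$, and a fan with $\nu^s=0$.

Conversely, let $H$ be normally hyperbolic, and take any ergodic probability measure for the flow on $\Lambda$. Let $\bar q$ be the mean of $q$, and let $\lambda_0=0,\lambda_1,\dots,\lambda_n$ be the tangential Lyapunov exponents. From (\ref{linear}), the normal exponents are $-2\bar q-\lambda_i$ for $i=0,\dots,n$. They must avoid the interval $[\min\lambda_i,\max\lambda_i]$. They themselves span an interval of the same length, so they all lie on one side of it. As $\Lambda$ is connected, $\nu^u=0$ or $\nu^s=0$ everywhere.

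Suppose that $\nu^u=0$. Comparing $\xi$ with $L$ gives the first inequality in (\ref{splash}). Let $\ell$ be the least factor by which vectors on $S$ are stretched between $s$ and $\tau$. Some normal vector with $\xi=0$ is then stretched by $e^{-2Q(\tau)+2Q(s)}/\ell$. This must be exponentially smaller than $\ell$, which is the second inequality. We have shown:

\begin{theorem}
\label{t1}
An SSH is normally hyperbolic if and only if it is a fan or a splash.
\end{theorem}

\subsection{Asymptotically null coordinates}

Until further notice $H$ is a splash on which $\tau$ increases to the future. In the opposite case, exchange future and past.

We first arrange that $q>0$ pointwise. The rescaling $\bar g\to e^{2w}\bar g$ changes $q$ into $q-Lw$. For
\begin{equation}
w(\tau,y)=-\frac1T\int_0^T(T-s)\,q(\tau+s,y)\,ds
\end{equation}
this is the average of $q$ over $[\tau,\tau+T]$, which is positive for large $T$. A smooth invariant $C^1$ approximation to $w$ works equally well.

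Let $U$ be the collar $|x|\le\delta$, with walls $W_\pm=\{x=\pm\delta\}$. For small $\delta$ we have $\partial_xa>0$ on $U$. Since $\bar g^{-1}(dx,dx)=-2a$, the level sets of $x$ are spacelike for $x>0$ and timelike for $x<0$. Future-directed timelike curves can be parameterized by $\tau$, and obey $\dot x<-a$. They can therefore cross $H$ only towards $x<0$, and can leave $U$ only through $W_-$.

Now define
\begin{equation}
u=e^{2Q}x .
\end{equation}
Then $e^{2Q}(dx+2qx\,d\tau)=du-2u\,DQ$, and (\ref{metric}) becomes
\begin{equation}
\label{nullform}
e^{2Q}\bar g=2\,d\tau\,du+G_\tau+E,
\end{equation}
with
\begin{align}
E={}&-4u\,d\tau\,DQ+2e^{2Q}(a-2qx)\,d\tau^2\nonumber\\
&+e^{2Q}\left[\gamma(dy+b\,d\tau,dy+b\,d\tau)-\gamma_\tau(dy,dy)\right].
\end{align}
Note that $E$ does not contain $du$. We evaluate it on a curve $(u(\tau),y(\tau))$ with $\tau\ge0$, and write $|\dot y|$ for the norm in $G_\tau$. By (\ref{expand}), its terms are of order
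\begin{equation}
|u||DQ|_{G_\tau}|\dot y|,\quad u^2e^{-2Q},\quad|x||\dot y|^2,\quad|u|e^{-Q}|\dot y| .
\end{equation}
Their derivatives with respect to $u$ obey the same bounds with one factor of $|u|=e^{2Q}|x|$ removed. With (\ref{splash}), (\ref{DQ}) and small $\delta$ we obtain
\begin{align}
|E|&\le\tfrac12|\dot y|^2+2ku^2e^{-\alpha\tau},\label{E1}\\
|\partial_uE|&\le C|\dot y|^2+C(1+|u|)e^{-\alpha\tau},\label{E2}
\end{align}
where $k>0$ does not depend on $\delta$. Hence every causal curve obeys
\begin{equation}
\label{nec}
\dot u+\tfrac14|\dot y|^2\le ku^2e^{-\alpha\tau},
\end{equation}
while a curve is timelike if
\begin{equation}
\label{suf}
\dot u+|\dot y|^2+ku^2e^{-\alpha\tau}<0 .
\end{equation}

\subsection{Causal curves near the SSH}

On any interval $[T,\tau]$ where $u\ne0$, (\ref{nec}) integrates to
\begin{equation}
\label{riccati}
\frac1{u(\tau)}\ge\frac1{u(T)}-\frac k\alpha e^{-\alpha T}.
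\end{equation}
We choose $\delta$ so that $u\le\alpha/(2k)$ on $U\cap\{0\le\tau\le\Delta\}$. A causal curve in $U$ starting there has $u\le\alpha/k$ for ever. Any other starting point is moved there by a power of $\Phi$, which multiplies $u$ by a positive continuous function of $y$. So $u$ is bounded above on every future-directed causal curve in $U$.

Let $\sigma$ be such a curve, parameterized by $\tau$ and future-inextendible in $M$. By strong causality, $\tau\to\infty$ on it. There are two cases.

If $u$ is unbounded below, (\ref{riccati}) shows that $u\to-\infty$. Consider the null curves with constant $y$. They obey $\dot x=-2qx+O(x^2)$. So $|x|$ decays exponentially, and $u$ changes by a uniformly bounded factor, because $d\ln|u|/d\tau=O(x)$. Traced back from a point with $x<0$, such a curve meets $W_-$ at a time $\tau_1$ with $|u|\le C\delta e^{2Q(\tau_1,y)}$. Therefore:

(f) {\it If $u\to-\infty$ on a timelike curve, its past contains points of $W_-$ with arbitrarily large $\tau$.}

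If $u$ is bounded, the right-hand side of (\ref{nec}) is integrable. Then $u$ converges and $\int^\infty|\dot y|^2d\tau$ is finite. From (\ref{splash}) and the Cauchy--Schwarz inequality, for $s\le T$,
\begin{equation}
\label{length}
\int_T^\infty|\dot y|_{G_s}d\tau\le Ce^{-\alpha(T-s)}\left(\int_T^\infty|\dot y|^2d\tau\right)^{1/2}.
\end{equation}
Taking $s=0$ shows that $y$ converges. Taking $s=T$ shows that even the $G_T$-distance from $y(T)$ to its limit tends to zero. Every limit $(y_0,u_0)\in S\times\R$ occurs, because the curve $y=y_0$, $u=u_0+e^{-\alpha\tau/2}$ obeys (\ref{suf}) at late times.

\subsection{Nature of the crossbar}

Let the timelike curves $\sigma_1$ and $\sigma_2$ have limits $(y_1,u_1)$ and $(y_2,u_2)$. We compare their pasts within $U$.

Suppose first that $y_1=y_2$ and $u_1\ge u_2$, and fix a point $z$ of $\sigma_1$ with $\tau\ge0$. From $z$ draw the null curve $\tilde\sigma$ with the same $y(\tau)$ as $\sigma_1$. It solves $2\dot u=-|\dot y|^2-E$, whereas $\sigma_1$ obeys the corresponding strict inequality. The difference $d=u|_{\tilde\sigma}-u|_{\sigma_1}$ therefore becomes and stays positive. In particular, $\tilde\sigma$ remains in $U$, and $u$ is bounded on it. By (\ref{E2}),
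\begin{equation}
\dot d\ge-C\left(|\dot y|^2+e^{-\alpha\tau}\right)d .
\end{equation}
The bracket is integrable, so $d\ge d_0>0$ at late times.

Now join $\tilde\sigma(T)$ to $\sigma_2(T+1)$, with $u$ linear in $\tau$ and $y$ moving at constant $G_T$-speed along an almost shortest path. The length of this path tends to zero as $T\to\infty$, by (\ref{length}). On $[T,T+1]$ we have $G_\tau\le CG_T$ by invariance, so $|\dot y|\to0$. Since $\dot u\le-d_0/2$ for large $T$, the joining curve obeys (\ref{suf}). Hence $z\in I^-(\sigma_2)$, and so $I^-(\sigma_1)\subset I^-(\sigma_2)$.

Conversely, suppose that for every large $T$ a timelike curve in $U$ joins $\sigma_1(T)$ to $\sigma_2$. It starts with $u$ near $u_1$ and ends with $u$ near $u_2$. By (\ref{riccati}), $u$ cannot become large and positive on it, and cannot recover from a large negative value. So $|u|$ is bounded independently of $T$. Integrating (\ref{nec}) and letting $T\to\infty$ gives $u_2\le u_1$, and a uniform bound on $\int|\dot y|^2d\tau$. By the estimate (\ref{length}), the $G_0$-length of the path in $S$ is $O(e^{-\alpha T})$, and so $y_1=y_2$. We have proved:

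\begin{theorem}
\label{t2}
On a future-inextendible timelike curve that stays in the collar of a splash, either $u\to-\infty$ or $(y,u)$ converges. Every limit in $S\times\R$ occurs. Within the collar, $I^-(\sigma_1)\subset I^-(\sigma_2)$ if and only if the limits obey $y_1=y_2$ and $u_1\ge u_2$.
\end{theorem}

These ideal points thus form a copy of $S\times\R$, ordered like an achronal null hypersurface with generators $y={\rm const}$. This is the {\it crossbar}, which $H$ meets in the section $u=0$. A fan has its crossbar at $\tau=-\infty$. In both cases the crossbar lies to the future if and only if the timelike level sets of $x$ lie to the future of $H$.

\subsection{Affine distance and curvature}

An affine parameter $v$ of $g$ on a generator obeys
\begin{equation}
\label{affine}
dv/d\tau\asymp e^{-2\tau-2Q(\tau,y)},
\end{equation}
where $\asymp$ means equality up to bounded factors. The same holds on any null geodesic that ends at a point $(y,u)$ of the crossbar. To see this for a splash, note from (\ref{hamilton}) that
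\begin{equation}
\frac d{d\tau}\ln\frac{d\tau}{d\bar v}=2q+O\!\left(|x|+e^{-Q}|\dot y|+e^{-2Q}|\dot y|^2\right),
\end{equation}
and that $q=dQ/d\tau-DQ(\dot y)$ along the geodesic. The error term and $DQ(\dot y)$ are integrable. Finally, $Q(\tau,y(\tau))-Q(\tau,y)\to0$ by (\ref{DQ}) and (\ref{length}).

\subsubsection{Splash}

By (\ref{affine}) the crossbar is at finite affine distance. Setting $v=0$ there, we have $|v|\le Ce^{-2\tau-2Q}$.

Suppose that the tidal curvature is bounded in a parallel frame along one generator. A vector $Y\ne0$ on $S$ defines a Jacobi field, which then extends to $v=0$ together with its derivative. If it vanished there, we would have $|Y|_g\le C|v|$, and so
\begin{equation}
G_\tau(Y,Y)\asymp e^{2\tau+2Q}|Y|_g^2\to0,
\end{equation}
contrary to (\ref{splash}). Hence the physical area element has a positive limit on this generator. But the total area is $O(e^{-n\tau})$, so by Fatou's lemma such generators have measure zero. {\it Almost every generator of a splash ends in a curvature singularity.}

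\subsubsection{Fan}

The line $\{y\}\times\R$ of the crossbar is at infinite affine distance if and only if $\int_{-\infty}^0e^{-2\tau-2Q(\tau,y)}d\tau$ diverges. For constant $q$ this is the condition $q\ge-1$ for a regular fan in \cite{GM}.

Let $\rho^n$ be the physical area element along a generator. If the null energy condition holds, $\rho$ is concave in $v$ by the Raychaudhuri equation, and so is bounded above on finite intervals of $v$. The fan is then regular if $\rho\to\infty$ as $\tau\to-\infty$. In spherical symmetry this is automatic. It also holds if the expansion of $H$ vanishes nowhere. In that case the invariant function $d\ln\rho/d\tau$ is bounded away from zero, and it is negative because the total area decays.

Some such assumption is needed. Appendix~\ref{a:fan} gives a four-dimensional fan whose collar obeys the null energy condition strictly, and in which all generators but one reach the crossbar at a curvature singularity.

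\section{Fans and splashes as building blocks}

\subsection{The kinematical boundary}

We say that a fan or splash {\it bounds the timelike region} $\C$ if the timelike wall of some collar lies in $\C$. By (d), that entire side of the collar then lies in $\C$. The rest of the collar avoids $\T$, because $x$ is strictly monotonic there on timelike curves, and $H$ cannot be crossed twice. So $H$ is a connected component of $\partial\T$, and two different SSHs of this kind are disjoint.

Let $K\subset N$ be compact. We call the spacetime {\it nondegenerate over} $K$ if each horizon line in $K$ lies on a normally hyperbolic SSH that bounds a timelike region. It is {\it nondegenerate} if this holds for all $K$.

Assume nondegeneracy over $K$, and let $\sigma$ be a future-inextendible timelike curve confined to $K$. If its limit set in $N$ meets $\T$, it ends at an apex by (b). Otherwise, by (e), the limit set contains a horizon line, and so meets a fan or splash $H$ that bounds a region $\C$. The curve eventually avoids the timelike wall, which is a compact subset of $\T$ in $N$. It can cross the spacelike wall in only one direction. It therefore eventually stays in the collar.

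After reversing $\tau$ and time as necessary, $H$ is a splash on which $\tau$ increases to the future, while $\sigma$ may now be past-directed. The curves $\dot y=-b$ in $W_-$ are timelike and run to $\tau=\infty$. The proof of (b) then shows that $m>0$ in $\C$, so (c) applies to $W_-$. Note also that $I^\pm(W_-)=I^\pm(\C)$.

If $\sigma$ is future-directed, then by Theorem~\ref{t2} it ends on the crossbar or has $u\to-\infty$. In the second case it eventually lies in $\C$, and its past contains $W_-$ by (f) and (c). So it ends at the future apex of $\C$.

If $\sigma$ is past-directed, it has $x\le0$, because a positive $x$ would grow exponentially. So it lies in the closure of $\C$, and $I^+(\sigma)\subset I^+(\C)$. The null lines of constant $\tau$ and $y$ lead from $\sigma$ to points of $W_-$ with $\tau\to-\infty$. By (c), $I^+(\sigma)=I^+(\C)$, the past apex. This applies also to the generators of $H$.

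It remains to show that the points of a crossbar stay distinct in $M$, from each other and from all other ideal points. Let $\sigma$ end at $(y,u)$, and let $P$ be its past in $M$.

We claim that $\tau$ is bounded above on $P\cap W_-$. Let a timelike curve run from a point of $W_-$ with $\tau=T$ to an arbitrarily late point of $\sigma$. It cannot cross $H$, so after its last point $w$ on $W_-$ it stays in $U$. By (c) and chronology, $\tau(w)>T-T_W$. Since $u=-\delta e^{2Q}$ at $w$, (\ref{riccati}) gives $1/|u|\le Ce^{-\alpha T}$ from $w$ onwards. For large $T$ this contradicts the convergence of $u$ on $\sigma$, and the claim follows.

Now let $\sigma'$ be any future-inextendible timelike curve with past $P$. Join $\sigma(T)$ to $\sigma'$ and continue along $\sigma'$. This curve lies in $P$, so for large $T$ it cannot reach $W_-$, and stays in $U$. By (f), $u$ does not tend to $-\infty$ on it. Theorem~\ref{t2} shows that $\sigma'$ ends on the same crossbar, at $(y,u')$ with $u'\le u$. By symmetry $u'=u$. This completes the proof of our main result.

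\begin{theorem}
\label{t3}
The future kinematical boundary of a nondegenerate DSS spacetime is the disjoint union of one apex for each timelike region, and one crossbar $S\times\R$ for each fan or splash that bounds a timelike region from the past. The same holds with future and past exchanged. Each of these SSHs joins its crossbar to a single apex. If the spacetime is only nondegenerate over $K$, the list still contains the endpoints of all curves confined to $K$.
\end{theorem}

The proof also gives the rule for combining blocks. On all SSHs that bound $\C$, $\tau$ increases in the time direction given by the sign of $m$. An SSH is a splash if $\tau$ increases towards its crossbar. So two SSHs that bound the same region are of the same kind if both lie to its past or both to its future. Otherwise one is a fan and the other a splash.

\subsection{Stability}

Let $g$ be nondegenerate over $K$. Consider DSS metrics $g_j$ with the same $\Phi$, such that $\bar g_j\to\bar g$ in $C^2$ on compact subsets of $N$. Let $\T_j$ be their timelike sets. Each compact subset of $\T\subset N$ lies in $\T_j$ for large $j$, because it is covered by closed curves that are uniformly timelike.

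Let $\sigma_j$ be any horizon lines of $g_j$ in $K$. After passing to a subsequence, their closures converge in the Hausdorff sense to a compact set $Z\subset K$. This set avoids $\T$, and by the limit curve theorem it contains an inextendible causal curve of $g$. By (e), it meets a fan or splash $H$ of $g$ that bounds a timelike region. We take $H$ to be a splash, oriented as before. For large $j$, $\sigma_j$ enters its collar $U$.

By Appendix~\ref{a:persist}, $g_j$ has a splash $H_j=\{x_j=0\}$, where $x_j=x-h_j(\tau,y)$ and $h_j\to0$ in $C^1$. The function $\bar g_j^{-1}(dx_j,dx_j)$ vanishes on $H_j$. Its derivative with respect to $x$ tends uniformly on $U$ to $-2\partial_xa<0$. So the level sets of $x_j$ in $U$ are timelike for $x_j<0$ and spacelike for $x_j>0$.

The slab $-\delta\le x\le-\delta/4$ lies in $\T_j$ for large $j$. By (d), so does all of $U\cap\{x_j<0\}$, and $H_j$ bounds a timelike region. The line $\sigma_j$ must avoid this set. If it had a point in $U$ with $x_j>0$, it would stay in $U$ from then on, and $x_j$ would drop below its value there for good. This contradicts recurrence, so $\sigma_j$ is a generator of $H_j$. As the sequences were arbitrary, we have:

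\begin{theorem}
\label{t4}
Nondegeneracy over $K$ is an open condition on DSS metrics in the topology of $C^2$ convergence on compact subsets of $N$. Every horizon line in $K$ of a nearby metric lies on a small deformation of one of the original fans and splashes, and this deformation is of the same kind.
\end{theorem}

\subsection{Spherical symmetry}
\label{s:spherical}

In the setting of \cite{GM}, the quotient of $N$ by rotations is an annulus. A regular center lies in $\T$, so a horizon line keeps away from it. If the line had angular momentum, its projection to the annulus would be timelike and recurrent. The projection would then meet a closed timelike curve, and the line would meet $\T$. So every horizon line is radial.

By the Poincar\'e--Bendixson theorem, a recurrent orbit of a nowhere vanishing vector field on an annulus is closed and winds around it once. The horizon line is therefore invariant, and its rotations sweep out an SSH. On this SSH, $q$ depends only on $\tau$, and its mean is the constant $q$ of \cite{GM}. The metric $\gamma_\tau$ is periodic, so (\ref{splash}) says just that this mean is positive. In a spherical collar, the lines of constant $x$ and $y$ on the timelike side are invariant and timelike. So each fan and splash bounds a timelike region.

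Hence {\it a spherical DSS spacetime whose SSHs all have nonzero mean $q$ is nondegenerate}. Theorem~\ref{t3} proves the decomposition of \cite{GM} for these spacetimes. By Theorem~\ref{t4}, it holds over any compact set for all nearby DSS metrics, with or without symmetry.

\subsection{Nonspherical examples}

Our results are not restricted to nearly spherical spacetimes. Let $(S,\gamma)$ be any closed connected Riemannian manifold, $B$ a vector field on it that is periodic in $\tau$, and $q\ne0$ a constant. For $x\in\R$ set
\begin{equation}
\label{example}
\bar g=2d\tau(dx+2qx\,d\tau)+\gamma(dy-B\,d\tau,dy-B\,d\tau).
\end{equation}
Here $\Phi$ shifts only $\tau$, and the generators of $x=0$ follow $\dot y=B$. For small $\epsilon>0$, $\tau-\epsilon\arctan x$ is a time function.

If the eigenvalues of $\frac12{\cal L}_B\gamma$ are smaller than $|q|$ in modulus, $x=0$ is a fan or splash. On the side $qx>0$, $x$ is strictly monotonic along causal curves. On the other side $\partial_\tau$ is timelike for large $|x|$, so that side is a timelike region by (d). The spacetime is therefore nondegenerate, however complicated the flow of $B$ may be.

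The second inequality in (\ref{splash}) has no independent content in spherical symmetry, but it is needed in general. Take the unit 2-sphere, $q>0$ and $B=\omega\sin\vartheta\,\partial_\vartheta$. For $0\le\omega<q$ we have a splash. For $\omega>q$, any two generators other than $\vartheta=0$ are at $G_\tau$-distance $O(e^{(q-\omega)\tau})$, which tends to zero. In coordinates that follow the generators, (\ref{nullform}) holds with $E=0$. The joining argument of Theorem~\ref{t2} then shows that the curves $u=u_0+e^{-\tau}$ over all these generators have the same past. This part of the crossbar collapses to a single line, although $q$ is positive.

\section{Conclusions}

We have shown that the construction of self-similar spacetimes from fans and splashes does not require spherical symmetry. Invariant radial null geodesics are replaced by horizon lines, and $q\ne0$ by normal hyperbolicity. There are still just two kinds of block, each with a crossbar of full dimension. In a nondegenerate spacetime, the crossbars and the apexes of the timelike regions exhaust the kinematical boundary, and this structure is stable.

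Two effects are new. The crossbar of a would-be splash can collapse if its generators converge at a rate greater than $q$. The null energy condition makes a fan regular when its expansion does not vanish, but not in general.

We have not treated degenerate horizons, including the spherical ones with $q=0$ discussed in \cite{GM}, or the dynamical boundary. Nondegeneracy is an open condition, but we do not claim that it is dense among all DSS metrics. We have also assumed a smooth metric, so an application to the solutions of \cite{RSR} would require a version for lower regularity.

\appendix

\section{Coordinates near the SSH}
\label{a:coords}

We allow $H$ to be only $C^2$, since that is what Appendix~\ref{a:persist} provides. We therefore start from a smooth invariant hypersurface $\hat H$ that is $C^2$-close to $H$. From each section $\tau={\rm const}$ of $\hat H$, send out the orthogonal null geodesics transverse to $H$. For $\hat H=H$ they would fill a neighbourhood of $H$ by a $C^1$ diffeomorphism. This map varies continuously in $C^1$ as $\hat H$ varies in $C^2$, so they still do.

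Extend $\tau$ and the coordinates $y$ from $\hat H$ so that they are constant on these geodesics. This step is unaffected by rescaling $\bar g$. Define $x$ by $\partial_x=\bar\nabla\tau$, with $x=0$ on $\hat H$. Then $\bar g(\partial_x,\cdot)=d\tau$, so $\bar g$ has the form (\ref{metric}) with smooth coefficients. The SSH is a $C^2$ graph $x=h(\tau,y)$.

A null covector with $p_x\ne0$ can be written as $p_x\beta$, where
\begin{gather}
\beta=dx+\Ham\,d\tau-\pi_Ady^A,\\
\Ham(\tau,x,y,\pi)=a-b^A\pi_A-\tfrac12\gamma^{AB}\pi_A\pi_B .
\end{gather}
Here $p_x=d\tau/d\bar v$, and Hamilton's equations are
\begin{equation}
\label{hamilton}
\begin{aligned}
\dot x&=\pi\cdot\Ham_\pi-\Ham,&\dot y&=\Ham_\pi,\\
\dot\pi&=-\Ham_y-\pi\Ham_x,\quad&\dot p_x&=\Ham_x\,p_x .
\end{aligned}
\end{equation}
That $H$ is null means
\begin{equation}
\label{eikonal}
\partial_\tau h+\Ham(\tau,h,y,Dh)=0,
\end{equation}
and $\Lambda$ is the set $x=h$, $\pi=Dh$. On it $2q=\Ham_x$, so $q$ is $C^1$.

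Put $\xi=x-h$ and $\varpi=\pi-Dh$. Using (\ref{eikonal}) and its derivative, (\ref{hamilton}) gives to linear order
\begin{equation}
\dot\xi=-2q\xi,\quad
\dot\varpi_A+\varpi_BD_AL^B=-2q\varpi_A-2\xi D_Aq,
\end{equation}
where $L^B=\partial\Ham/\partial\pi_B$ on $\Lambda$. The left-hand side of the second equation is the Lie derivative along $L$. The solution is therefore (\ref{linear}) when $y$ labels the generators.

Finally, taking $\xi$ as the new coordinate $x$ preserves the form (\ref{metric}), with
\begin{equation}
a\to\partial_\tau h+\Ham(\tau,h+x,y,Dh),\quad b\to b+\gamma^{-1}Dh .
\end{equation}
Making $y$ constant on the generators then subtracts from $b$ its value at $x=0$. The new coefficients and their $x$-derivatives are continuous and invariant, which gives (\ref{expand}).

\section{Persistence of the SSH}
\label{a:persist}

We use the following theorem \cite{Fenichel,HPS}. Let a compact $C^1$ submanifold without boundary be preserved by a flow and be normally hyperbolic with $\nu^u=0$. Then every $C^1$-close vector field preserves a $C^1$-close submanifold, which has the same property.

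Let $H$ be a splash, and let $\bar g'$ be invariant and $C^2$-close to $\bar g$. We work in the smooth coordinates of Appendix~\ref{a:coords}. By the implicit function theorem, the null covectors of $\bar g'$ near $\Lambda$ are $p_x\beta'$, with a function $\Ham'$ that is $C^2$-close to $\Ham$. The flow (\ref{hamilton}) of $\Ham'$ therefore preserves a graph $\Lambda'=\{x=h',\,\pi=\pi'\}$ that is $C^1$-close to $\Lambda$.

The flow preserves the canonical form $p_x\beta'$, so it multiplies $\beta'$ by $\exp(-\int\Ham'_xd\tau)$. For the original flow on $\Lambda$ this factor is $e^{-2Q}$, while tangent vectors are stretched by at least $C^{-1}e^{-Q+\alpha\tau}$. Over a sufficiently long fixed time, the first factor is less than half the second. By continuity this remains true on $\Lambda'$. The maximum of $|\beta'|$ on unit tangent vectors of $\Lambda'$ is therefore at most half of itself, and so it vanishes.

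Thus $dh'=-\Ham'd\tau+\pi'_Ady^A$. It follows that $h'$ is $C^2$ and $C^2$-close to $h$, and that $x=h'$ is a null hypersurface of $\bar g'$. It is a splash by Theorem~\ref{t1}.

\section{A singular fan obeying the null energy condition}
\label{a:fan}

Take $g=e^{-2\tau}\bar g$ with $\bar g$ given by (\ref{example}) on the unit 2-sphere, but now with $q=q(\vartheta)$ and $B=B(\vartheta)\partial_\vartheta$, where $B(\vartheta)=\omega(\vartheta)\sin\vartheta$. Let $\omega$ be smooth and nonincreasing, with $\omega=2$ for $\vartheta\le\pi/2$ and $\omega=1/2$ near $\vartheta=\pi$.

With respect to $g$ we have $\nabla_LL=-2(1+q)L$. The principal expansion rates of $H$ are $k_1=B'-1$ and $k_2=B\cot\vartheta-1$. With $\theta=k_1+k_2$, the Raychaudhuri equation reads
\begin{equation}
{\rm Ric}(L,L)=-B\theta'-k_1^2-k_2^2-2(1+q)\theta .
\end{equation}
We have $\theta=4\cos\vartheta-2$ for $\vartheta\le\pi/2$, and $\theta\le-2$ elsewhere. At its only zero, $\vartheta=\pi/3$, we find ${\rm Ric}(L,L)=6$. At any other point the right-hand side is positive for a suitable value of $q$. In particular, it is $6$ at $\vartheta=0$ for $q=-3$, and $3/4$ at $\vartheta=\pi$ for $q=-1/8$. It is affine in $q$, so a partition of unity gives a smooth $q$ that takes these values near the poles and makes ${\rm Ric}(L,L)>0$ everywhere.

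At the two poles, $\frac12\partial_\tau G_\tau$ equals $-G_\tau$ and $-\frac58G_\tau$, and $q$ is negative. Each generator spends a uniformly bounded time outside any fixed neighbourhoods of the poles. So $H$ is a fan.

Every generator except $\vartheta=\pi$ tends exponentially to $\vartheta=0$ as $\tau\to-\infty$. By (\ref{affine}), $dv/d\tau\asymp e^{4\tau}$ there. The crossbar is reached at finite $v$, and
\begin{equation}
{\rm Ric}(\partial_v,\partial_v)={\rm Ric}(L,L)\,(d\tau/dv)^2\to\infty .
\end{equation}

To obtain the energy condition for all null vectors, add $-Ax^2(d\tau^2+\hat\gamma)$ to $\bar g$, where $\hat\gamma$ is the last term of (\ref{example}) and $A$ is a constant. On $H$ this leaves the metric and its first derivatives unchanged, and adds
\begin{equation}
A\left(2\,dx^2-2\,dx\,d\tau\right)
\end{equation}
to the Ricci tensor. On a null vector $X$, this equals $A[2\,dx(X)^2+\hat\gamma(X,X)]$, which for $A>0$ is positive unless $X$ is parallel to $L$. By compactness, for large $A$ we have ${\rm Ric}(X,X)>0$ for all null $X$ on $H$, and hence on an invariant collar of $H$.

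\begin{thebibliography}{99}

\bibitem{Choptuik} M. W. Choptuik, Phys. Rev. Lett. {\bf 70}, 9 (1993).

\bibitem{AE} A. M. Abrahams and C. R. Evans, Phys. Rev. Lett. {\bf 70}, 2980 (1993).

\bibitem{RT} M. Reiterer and E. Trubowitz, Commun. Math. Phys. {\bf 368}, 143 (2019).

\bibitem{CK} S. Cicortas and C. Kehle, arXiv:2412.09540.

\bibitem{review} C. Gundlach, D. Hilditch and J. M. Mart\'\i n-Garc\'\i a, arXiv:2507.07636.

\bibitem{OP} A. Ori and T. Piran, Phys. Rev. D {\bf 42}, 1068 (1990).

\bibitem{Nolan} B. C. Nolan, Class. Quantum Grav. {\bf 18}, 1651 (2001).

\bibitem{GM} C. Gundlach and J. M. Mart\'\i n-Garc\'\i a, {\it Kinematics of discretely self-similar spherically symmetric spacetimes}, arXiv:gr-qc/0306001.

\bibitem{CG} B. J. Carr and C. Gundlach, Phys. Rev. D {\bf 67}, 024035 (2003).

\bibitem{MG} J. M. Mart\'\i n-Garc\'\i a and C. Gundlach, Phys. Rev. D {\bf 68}, 024011 (2003).

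\bibitem{RSR} I. Rodnianski and Y. Shlapentokh-Rothman, arXiv:1912.08478; Y. Shlapentokh-Rothman, arXiv:2204.09891.

\bibitem{SR} Y. Shlapentokh-Rothman, arXiv:2205.11715.

\bibitem{Kour} K. Kourliouros, J. S. W. Lamb, M. Rasmussen, W. H. Tey, K. G. Timperi and D. Turaev, arXiv:2303.01895.

\bibitem{EP} M. Entov and L. Polterovich, arXiv:2101.03770.

\bibitem{CI} P. T. Chru\'sciel and J. Isenberg, arXiv:gr-qc/9401015.

\bibitem{Hintz} P. Hintz, arXiv:2411.12568.

\bibitem{Ming} E. Minguzzi, arXiv:0712.3949.

\bibitem{MR} D. Marolf and S. F. Ross, Class. Quantum Grav. {\bf 19}, 6289 (2002).

\bibitem{FS} J. L. Flores and M. S\'anchez, J. High Energy Phys. 03 (2008) 036.

\bibitem{HE} S. W. Hawking and G. F. R. Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).

\bibitem{GKP} R. Geroch, E. H. Kronheimer and R. Penrose, Proc. R. Soc. London A {\bf 327}, 545 (1972).

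\bibitem{Fenichel} N. Fenichel, Indiana Univ. Math. J. {\bf 21}, 193 (1971).

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub, {\it Invariant Manifolds} (Springer, Berlin, 1977).

\end{thebibliography}

\end{document}
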